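\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\One}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CU}{\mathcal U}

\begin{document}

\title[Heat-reflection indices from one modulation frequency]{Reconstruction of the heat-reflection indices at solid interfaces from one modulation frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
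We prove that, in the phonon transport model, the heat-reflection coefficient of an interface between two solids is determined by the surface temperature at one modulation frequency. This frequency is arbitrary and may be zero. Li and Sun obtained uniqueness with sources and detectors concentrated in time, and left data with a preset frequency for future work. Our result needs no time resolution, no regularity of the coefficients and no lower bound on the thickness of the substrate. The two materials may be different and unknown. For known materials, finitely many directions of incidence give Lipschitz stability and a globally convergent reconstruction, while one direction can fail. For a class of monotone media, sources of a single phonon frequency determine the coefficient at all frequencies.
\end{abstract}

\maketitle

\section{Introduction}

What does a periodically heated surface reveal about an interface buried beneath it? At small scales heat is carried by phonons, and an interface is described by the fraction $\eta(\omega)$ of the phonons of frequency $\omega$ that it reflects. This function cannot be observed directly. In the experiment of Hua, Chen, Ravichandran and Minnich~\cite{Hua}, a metal film on a silicon substrate is heated at its free surface, and $\eta$ is fitted to the temperature recorded there.

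Li and Sun~\cite{LS} proved that suitable measurements of this kind determine $\eta$. They inject a pulse concentrated in time, direction and phonon frequency, and record the signal during a vanishing window around the return time of the echo. In their model the two layers share the same known bulk coefficients. The group velocity is bounded and differentiable, its reciprocal satisfies an integrability condition, and the relaxation time is bounded below. The substrate must be thick enough to delay the signal from its far end. They point out that laboratory sources oscillate at a preset frequency, and leave such data for future work. A pulse can be synthesized from oscillating sources, but only by using an unbounded range of modulation frequencies.

In this paper we show that any one modulation frequency is enough, and so is the steady state. We remove the hypotheses just listed, prove stability, and study how small the family of sources can be. The main idea is to let the direction of incidence do the work of the clock. If $\mu$ is the cosine of the angle of incidence, the measured amplitude is a Laplace transform in the variable $1/\mu$, essentially of a measure on optical path lengths. The unscattered echo is the only atom of this measure, and its mass gives $\eta(\omega)$.

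This argument is a form of the singular decomposition of Choulli and Stefanov~\cite{CS}, on which~\cite{LS} also rests; see~\cite{Bal} for a survey. Two further ingredients are classical in radiative transfer. One is reciprocity~\cite{Case}. The other, familiar from limb darkening, is that the emergent intensity is a Laplace transform of the source function~\cite{Chandra}. Time-harmonic sources were used by Bal and Monard~\cite{BM} to recover a scattering coefficient, through asymptotics at large modulation frequency. For the phonon equation, numerical reconstructions are developed in~\cite{GLN} for the interface coefficient and in~\cite{FH,CGLW} for the relaxation time. The loss of stability in the diffusive regime is studied in~\cite{CGLN}.

Section~\ref{sec:setup} describes the model and the measurement. Section~\ref{sec:apriori} contains the estimates for the forward problem and a formula for the measured amplitude. The reconstruction theorems are stated and proved in Section~\ref{sec:theory}.

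\section{Mathematical setup}\label{sec:setup}

The film $(j=1)$ occupies $0<x<1$ and the substrate $(j=2)$ occupies $1<x<L$, where $L>1$ is arbitrary. Phonon frequencies range over $I=(0,\omega_*)$ with $\omega_*\le\infty$. We take $\mu\in(0,1]$, and write
\[
z=1/\mu,\qquad \iint h=\int_I\int_0^1 h\rd\mu\rd\omega .
\]
Material $j$ has group velocity $v_j$, relaxation time $\tau_j$ and equilibrium spectrum $\xi_j$. The detector has a spectral weight $w$. All of these are positive measurable functions of $\omega$. Our only standing assumption is that the temperatures, the flux at $x=L$ and the reading of the detector are finite at equilibrium:
\begin{equation}\label{eq:H}
\int_I\Big(\frac{\xi_1}{\tau_1}+\frac{\xi_2}{\tau_2}+v_2\xi_2+w\xi_1\Big)\rd\omega<\infty .
\end{equation}
Set $m_j=\xi_j/(c_j\tau_j)$ for $j=1,2$ and $m_3=\mu v_2\xi_2/c_3$. The constants are chosen so that $\iint 2m_1=\iint 2m_2=\iint m_3=1$.

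Let $\xi_ju^\pm(t,x,\mu,\omega)$ be the linearized energy distribution in the direction $\pm\mu$. It has zero initial data and satisfies
\begin{equation}\label{eq:model}
\begin{gathered}
\partial_tu^\pm\pm\mu v_j\partial_xu^\pm=\frac{\rho-u^\pm}{\tau_j},\qquad \rho=\iint m_j(u^++u^-),\\
u^-|_{x=L}=b=\iint m_3\,u^+|_{x=L},
\end{gathered}
\end{equation}
with $u^+|_{x=0}$ prescribed. At the interface,
\begin{equation}\label{eq:interface}
u^-(1^-)=\eta\,u^+(1^-)+\theta_1u^-(1^+),\qquad
u^+(1^+)=\theta_2u^+(1^-)+(1-\theta_2)u^-(1^+).
\end{equation}
Conservation of energy and of the equilibrium give
\[
\theta_1=1-\eta,\qquad \theta_2=\theta_1/\gamma,\qquad \gamma=\frac{v_2\xi_2}{v_1\xi_1}.
\]
A measurable $\eta$ is \emph{admissible} if $\theta_1,\theta_2\in[0,1]$. We consider only admissible coefficients. Unless stated otherwise, $\eta$ depends on $\omega$ alone.

We call the sample \emph{matched} if $v_1=v_2$, $\tau_1=\tau_2$ and $\gamma$ is constant. We then drop the index from quantities that agree in the two layers. The matched case is the model of~\cite{LS}: in their notation $f=\xi u$, $g=\gamma_0\xi u$, $\gamma_0=\gamma$, and $(\eta_1,\eta_2,\zeta_1,\zeta_2)=(\eta,\theta_1,\theta_2,1-\theta_2)$.

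The detector records the scalar signal
\[
M(t)=\iint w\,\xi_1u^-|_{x=0}.
\]
The choice $w=1$ is that of~\cite{LS}. The choice $w=1/\tau_1$ gives the surface temperature $\rho(t,0)$, up to the factor $c_1$ and the known contribution of the source. For both choices the hypotheses of~\cite{LS} imply~\eqref{eq:H}.

Fix a \emph{modulation frequency} $\Omega\in\R$. We apply sources $u^+|_{x=0}=e^{i\Omega t}\phi(\mu,\omega)$ and keep from each experiment only the amplitude $\lim_{t\to\infty}e^{-i\Omega t}M(t)$. In short, our result is the following. The full statements are in Section~\ref{sec:strategy}.

\begin{thm}[Main Theorem]
Assume~\eqref{eq:H}. For every $\Omega\in\R$ and every $L>1$, the amplitudes at the single modulation frequency $\Omega$ determine $\eta$ almost everywhere, by an explicit formula.
\end{thm}

\section{A priori estimates}\label{sec:apriori}

In this section, except in Proposition~\ref{prop:UI}, $\eta$ may depend on both $\mu$ and $\omega$. Put
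\[
\kappa_j=\frac1{v_j\tau_j},\qquad \sigma_j=\kappa_j+\frac{i\Omega}{v_j}.
\]
A time-harmonic solution $e^{i\Omega t}u$ satisfies~\eqref{eq:interface} and
\begin{equation}\label{eq:harm}
\pm\mu\partial_xu^\pm+\sigma_ju^\pm=\kappa_j\rho,\qquad u^+(0)=\phi,\qquad u^-(L)=b .
\end{equation}
First regard $\br=(\rho,b)$ as given, and denote the solution by $u=S(\br,\phi)$. It is found by integrating towards the interface from both ends, applying~\eqref{eq:interface}, and integrating back. Define
\[
\Pi u=\Big(\iint m_j(u^++u^-),\ \iint m_3u^+(L)\Big),\qquad K\br=\Pi S(\br,0),\qquad Q\phi=\Pi S(0,\phi).
\]
The time-harmonic problem is then $\br=K\br+Q\phi$. We write $S_0,K_0,Q_0$ for these operators at $\Omega=0$. They preserve positivity, and
\begin{equation}\label{eq:dom}
|S(\br,\phi)|\le S_0(|\br|,|\phi|),\qquad S_0(1,1)=1,\qquad K_01+Q_01=1 .
\end{equation}
We use the bilinear pairings
\[
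\langle\br,\br'\rangle=c_1\int_0^1\rho\rho'\rd x+c_2\int_1^L\rho\rho'\rd x+c_3bb',\qquad [\phi,\phi']=\iint\mu v_1\xi_1\phi\phi',
\]
and the $L^p$ norms of the underlying measures.

\begin{prop}\label{prop:forward}
(a) Let $u=S(\br,\phi)$ and $u'=S(\br',\phi')$, with one pair of data in $L^1$ and the other in $L^\infty$. Then
\begin{equation}\label{eq:green}
\langle\br',\Pi u\rangle+[\phi',u^-(0)]=\langle\br,\Pi u'\rangle+[\phi,u'^-(0)].
\end{equation}
The operators $K$ and $Q$ are bounded from $L^p$ to $L^p$ for $p=1,\infty$.

(b) If $\Omega\ne0$, then $\|K\|_{L^p\to L^p}\le1-\delta$ for $p=1,\infty$, with $\delta>0$ independent of $\eta$. For any $\Omega$, such a bound holds uniformly over $\eta\le\bar\eta$, whenever $\bar\eta$ is admissible and $\bar\eta<1$ on a set of positive measure.
\end{prop}

\begin{proof}
(a) Fix $(\mu,\omega)$ and let $W=\mu v_j\xi_j(u^+u'^--u^-u'^+)$. By~\eqref{eq:harm},
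\[
\partial_xW=\frac{\xi_j}{\tau_j}\big(\rho\,(u'^++u'^-)-\rho'(u^++u^-)\big).
\]
Since $v_1\xi_1\theta_1=v_2\xi_2\theta_2$, both one-sided limits of $W$ at $x=1$ equal
\[
\mu v_1\xi_1\theta_1\big(u^+(1^-)u'^-(1^+)-u^-(1^+)u'^+(1^-)\big).
\]
Integrating over $(0,L)$ and then in $(\mu,\omega)$ gives~\eqref{eq:green}. For $\Omega=0$ and nonnegative data, the last integration is justified by Tonelli's theorem. Taking $\br'=1$ and $\phi'=1$ in that case yields
\[
\|\Pi u\|_1+\|u^-(0)\|_1=\|\br\|_1+\|\phi\|_1 .
\]
Together with~\eqref{eq:dom}, this gives the boundedness of $K$ and $Q$, and the absolute convergence of all integrals in the general case.

(b) By~\eqref{eq:green}, $K$ is symmetric, so it suffices to treat $p=\infty$. Let $|\br|\le1$. Then $|K\br|\le1-Q_01$. Keeping only the direct beam, we find
\begin{equation}\label{eq:escape}
Q_01\ge\iint m_1e^{-z\kappa_1}\ \text{ in the film},\qquad
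Q_01\ge\min_{l=2,3}\iint m_l\theta_2e^{-z(\kappa_1+\kappa_2(L-1))}\ \text{ elsewhere}.
\end{equation}
This proves the second assertion.

Now let $\Omega\neq0$ and $d=\frac12\min(1,L-1)$. For $x$ in layer $j$, one of the two intervals between $x$ and $x\pm d$ lies in that layer. Direct flights from this interval contribute
\[
\int_0^dk_\Omega(s)\rho(x\pm s)\rd s,\qquad k_\Omega(s)=\iint m_j\kappa_jz\,e^{-z\sigma_js},
\]
to $K\br(x)$. The other contributions are bounded by the corresponding ones in $K_01(x)\le1$. Hence
\[
|K\br(x)|\le1-\int_0^d\big(k_0(s)-|k_\Omega(s)|\big)\rd s .
\]
The integrand does not involve $\eta$. It is positive, because $e^{-i\Omega s/(\mu v_j)}$ is not constant in $\mu$. The component $b$ is treated in the same way, with $x=L$ and the weight $m_3$.
\end{proof}

For $\phi\in L^p$, $p=1,\infty$, the time-harmonic solution is therefore
\begin{equation}\label{eq:series}
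u=S(\br,\phi),\qquad \br=\Pi u=\sum_{n\ge0}K^nQ\phi .
\end{equation}
The series converges geometrically even if $\Omega=0$ and $\eta=1$ a.e. In that case its terms vanish outside the film, and the first bound in~\eqref{eq:escape} suffices.

Let $U$ be the solution~\eqref{eq:series} with incoming data $\phi_w=w/(\mu v_1)$, which lies in $L^1$ by~\eqref{eq:H}. We define the \emph{response}
\[
R(z,\omega)=\mu v_1U^-(0,\mu,\omega).
\]

\begin{prop}\label{prop:response}
Let $\phi\in L^\infty$. For the source $e^{i\Omega t}\phi$ switched on at $t=0$,
\begin{equation}\label{eq:amp}
\lim_{t\to\infty}e^{-i\Omega t}M(t)=\iint R\,\xi_1\phi .
\end{equation}
For a source $a(t)\phi$ with $a\in L^1\cap L^\infty(0,\infty)$,
\begin{equation}\label{eq:fourier}
\int_0^\infty e^{-i\Omega t}M(t)\rd t=\Big(\int_0^\infty e^{-i\Omega t}a(t)\rd t\Big)\iint R\,\xi_1\phi .
\end{equation}
\end{prop}

\begin{proof}
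Along characteristics, \eqref{eq:model} is solved by the formulae for $S_0$, with $\rho$, $b$ and the source evaluated at the time of emission and set to zero for negative times. Iteration gives the solution as a collision series $\sum u_n(t)$. Its terms are dominated by those of~\eqref{eq:series} at $\Omega=0$, so $|u_n|\le C(1-\delta)^n$.

A flight over a distance $s$ takes the time $zs/v_j$. For inputs proportional to $e^{i\Omega t}$, this delay turns $e^{-z\kappa_js}$ into $e^{-z\sigma_js}$. By induction and dominated convergence, $e^{-i\Omega t}u_n(t)$ tends pointwise to $S(0,\phi)$ for $n=0$ and to $S(K^{n-1}Q\phi,0)$ for $n\ge1$. Hence $e^{-i\Omega t}M(t)\to[\phi_w,u^-(0)]$, with $u$ as in~\eqref{eq:series}. Apply~\eqref{eq:green} with $u'=U$. The two pairings $\langle\cdot,\cdot\rangle$ cancel, so this limit equals $[\phi,U^-(0)]$. This is~\eqref{eq:amp}.

For the second source the same induction gives $\int_0^\infty|u_n|\rd t\le C(1-\delta)^n$. Taking Fourier transforms term by term gives~\eqref{eq:fourier}.
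\end{proof}

So our data amount to the function $R$, and $R(1/\mu,\omega)$ is the amplitude produced by a unit source concentrated at $(\mu,\omega)$. By~\eqref{eq:fourier} with $\Omega=0$, all results for the steady state also apply to pulses of which only the time-integrated signal is recorded.

For the stability theory we need compactness. If $\Omega\neq0$, let $\CE$ be the set of all admissible $\eta(\omega)$. If $\Omega=0$, fix $\bar\eta(\omega)$ as in Proposition~\ref{prop:forward}(b), and let $\CE$ consist of the admissible $\eta(\omega)\le\bar\eta(\omega)$. We use the norm
\[
\|h\|_*=\|\max(1,1/\gamma)\,h\|_{L^\infty(I)} .
\]
Thus $\|\eta-\tilde\eta\|_*=\max_j\|\theta_j-\tilde\theta_j\|_\infty\le1$. Write $\br_\eta=\Pi U$ for the coefficient $\eta$.

\begin{prop}\label{prop:UI}
Let $\CU$ consist of all $\br_\eta$ and all $(\br_\eta-\br_{\tilde\eta})/\|\eta-\tilde\eta\|_*$, with $\eta,\tilde\eta\in\CE$ and $\tilde\eta\ne\eta$. Then $\CU$ is bounded in $L^1$, and its first components are uniformly integrable on $(0,L)$.
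\end{prop}

\begin{proof}
Let $E\subset(0,L)$ and $u'=S_0(\One_E,0)$. A backward characteristic passes each point at most twice, so
\[
u'\le e_E:=\min\big(1,\,2z(\kappa_1+\kappa_2)|E|\big).
\]
For $0\le\bs\in L^1$, identity~\eqref{eq:green} gives
\begin{equation}\label{eq:UI}
\langle\One_E,\Pi S_0(\bs,\phi_w)\rangle\le\iint\big((2m_1+2m_2+m_3)\|\bs\|_1+w\xi_1\big)e_E .
\end{equation}
The right side tends to zero with $|E|$, uniformly in $\eta$ and in bounded sets of $\bs$. The $\br_\eta$ are bounded in $L^1$ by Proposition~\ref{prop:forward}, and $|\br_\eta|\le\Pi S_0(|\br_\eta|,\phi_w)$. This settles the first family.

For the second, let tildes refer to $\tilde\eta$. Then
\begin{equation}\label{eq:diff}
\br_\eta-\br_{\tilde\eta}=\tilde K(\br_\eta-\br_{\tilde\eta})+\Pi(S-\tilde S)(\br_\eta,\phi_w).
\end{equation}
Let $S_0^\circ$ correspond to $\theta_1^\circ=\frac12\min(1,\gamma)$. We have $|\theta_j-\tilde\theta_j|\le2\|\eta-\tilde\eta\|_*\theta_j^\circ$ and $\theta_j^\circ\le1-\theta_j^\circ$. The operators $S$ and $\tilde S$ differ only in the single application of~\eqref{eq:interface}. Therefore
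\[
|(S-\tilde S)(\br_\eta,\phi_w)|\le2\|\eta-\tilde\eta\|_*\,S_0^\circ(|\br_\eta|,\phi_w).
\]
Now Proposition~\ref{prop:forward} and~\eqref{eq:diff} give the $L^1$ bound. Applying~\eqref{eq:UI} to both terms on the right of~\eqref{eq:diff} gives the uniform integrability.
\end{proof}

We close with the solution formulae. From now on $\br=(\rho,b)$ stands for $\Pi U$, so $\rho\in L^1(0,L)$. Integrating~\eqref{eq:harm} gives
\begin{equation}\label{eq:traces}
\begin{split}
U^+(1^-)&=\frac{wz}{v_1}e^{-z\sigma_1}+\kappa_1z\int_0^1e^{-z\sigma_1(1-x)}\rho(x)\rd x,\\
U^-(1^+)&=be^{-z\sigma_2(L-1)}+\kappa_2z\int_1^Le^{-z\sigma_2(x-1)}\rho(x)\rd x .
\end{split}
\end{equation}
Put $y(x)=\sigma_1+\sigma_2(x-1)$. Then
\begin{equation}\label{eq:R}
R=R_0+\eta R_1+(1-\eta)R_2,
\end{equation}
where
\begin{gather*}
R_0=\frac1{\tau_1}\int_0^1e^{-z\sigma_1x}\rho(x)\rd x,\qquad
R_1=we^{-2z\sigma_1}+\frac1{\tau_1}\int_0^1e^{-z\sigma_1(2-x)}\rho(x)\rd x,\\
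R_2=v_1\kappa_2\int_1^Le^{-zy(x)}\rho(x)\rd x+\frac{v_1b}{z}e^{-zy(L)} .
\end{gather*}
We also use the jump
\begin{equation}\label{eq:J}
J=U^+(1^-)-U^-(1^+)=\frac z{v_1}e^{z\sigma_1}(R_1-R_2).
\end{equation}
Once representatives of the coefficients are fixed, \eqref{eq:R} defines $R$ at every point. For $\eta=\eta(\omega)$, the amplitudes~\eqref{eq:amp} determine $R(\cdot,\omega)$ for almost every $\omega$, and for every $\omega$ at which the coefficients are continuous.

\section{Reconstruction theory}\label{sec:theory}

\subsection{Reconstruction strategy and results}\label{sec:strategy}

Fix $\omega$. Let $T\subset\C$ be the union of the segments $T_1=[0,2\sigma_1]$ and $T_2=[\sigma_1,y(L)]$. Formula~\eqref{eq:R} can be written as
\begin{equation}\label{eq:laplace}
R(z,\omega)=\int_Te^{-zy}\rd\nu(y)+\frac\beta ze^{-zy(L)},\qquad \beta=(1-\eta)v_1b .
\end{equation}
The measure $\nu$ is the sum of the point mass $w\eta\,\delta_{2\sigma_1}$ and an integrable density on $T$. The point mass is the unscattered echo. The density contains all the scattering. It need not be small, but it has no atoms.

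By~\eqref{eq:laplace}, $zR(z,\omega)$ extends to an entire function of $z$. The extension is the sum of its Taylor series at any one direction, and we denote the resulting extension of $R$ by the same letter. Below, $Z=\{z_1,z_2,\dots\}$ is any bounded set of infinitely many distinct numbers in $[1,\infty)$. The directions $\mu=1/z_n$ may thus lie in an arbitrarily small interval.

\begin{thm}\label{thm:main}
Let $\Omega\in\R$ and $\omega\in I$.

(a) The values $R(z,\omega)$, $z\in Z$, determine the extension of $R(\cdot,\omega)$, and
\begin{equation}\label{eq:formula}
\eta(\omega)=\frac1{w(\omega)}\lim_{r}\Big|R\Big(\frac{ir}{\sigma_1(\omega)},\,\omega\Big)\Big| .
\end{equation}
Here $r\to+\infty$ or $r\to-\infty$, with the sign chosen so that $r\,\Omega\,(\tau_1(\omega)-\tau_2(\omega))\ge0$. For $\Omega=0$ the formula reads $\eta(\omega)=w(\omega)^{-1}\lim_{r\to\infty}|R(ir,\omega)|$, and involves no property of either material.

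(b) Let two samples, which may differ in all of $v_j,\tau_j,\xi_j,L,\eta$, be observed with the same $w$ and $\Omega$. Suppose $R(z,\omega)=\tilde R(z,\omega)$ for $z\in Z$. If $\eta(\omega)$ and $\tilde\eta(\omega)$ are positive, then
\[
\eta(\omega)=\tilde\eta(\omega),\qquad\sigma_1(\omega)=\tilde\sigma_1(\omega).
\]
The first equality holds without positivity if $\Omega=0$, or if $\sigma_1(\omega)=\tilde\sigma_1(\omega)$, or if both samples are matched.
\end{thm}

For $\Omega\ne0$, the number $\sigma_1$ determines both $v_1$ and $\tau_1$, so these are recovered along with $\eta$. In the remaining results the bulk coefficients and $L$ are fixed and known. Analytic continuation can then be avoided.

\begin{thm}\label{thm:stab}
Let $\Omega\in\R$ and $0<\epsilon<1$. There are measurable functions $N:I\to\mathbb N$ and $a_n:I\to\C$, independent of $\eta$, such that
\[
\CF(\eta)(\omega)=\Re\sum_{n\le N(\omega)}a_n(\omega)R_\eta(z_n,\omega)
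\]
satisfies, for all $\eta,\tilde\eta\in\CE$,
\begin{equation}\label{eq:near-id}
\|\CF(\eta)-\eta\|_*\le\epsilon,\qquad
\|\CF(\eta)-\CF(\tilde\eta)-(\eta-\tilde\eta)\|_*\le\epsilon\|\eta-\tilde\eta\|_* .
\end{equation}
Let $P$ be pointwise truncation onto $\CE$. From any $\eta^0\in\CE$, the iteration
\[
\eta^{k+1}=P\big(\eta^k+\CF(\eta)-\CF(\eta^k)\big)
\]
satisfies $\|\eta^k-\eta\|_*\le\epsilon^k$. The functions $N$ and $a_n$ are bounded on every set of frequencies where $p=(v_1,v_2,\tau_1,\tau_2,\gamma,w)$ stays in a compact subset of $(0,\infty)^6$. If $I$ is such a set, there are constants $C,N_0$ with
\[
\|\eta-\tilde\eta\|_{L^\infty(I)}\le C\max_{n\le N_0}\|R_\eta(z_n,\cdot)-R_{\tilde\eta}(z_n,\cdot)\|_{L^\infty(I)}\qquad(\eta,\tilde\eta\in\CE).
\]
\end{thm}

The full response depends on two variables, and it can determine a coefficient that depends on both.

\begin{thm}\label{thm:angle}
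Let $\Omega\ne0$, and let $\eta(\mu,\omega)$ and $\tilde\eta(\mu,\omega)$ be admissible. If $R=\tilde R$ a.e., then $\eta=\tilde\eta$ a.e.
\end{thm}

For $\eta=\eta(\omega)$, a one-parameter family of sources can be enough. Scattering generates the frequencies that the source does not supply.

\begin{thm}\label{thm:one}
Let the sample be matched, and let $w=1/\tau$.

(a) \emph{One phonon frequency.} Let $\Omega\in\R$. Suppose $v$ and $\tau$ are continuous and nonincreasing, and $\inf v\tau>0$. If $v\tau$ is strictly decreasing, $\eta(\omega_0)<1$, and $R(z,\omega_0)=\tilde R(z,\omega_0)$ for $z\in Z$, then $\eta=\tilde\eta$ a.e.\ on $I$. If $v\tau$ is not strictly decreasing, this implication is false.

(b) \emph{One direction, or diffuse sources.} Suppose $\Omega=0$ or $\tau$ is constant. Suppose $v\tau$ is continuous and decreases strictly to $0$ as $\omega\to\omega_*$. Fix $z_0\ge1$ and $\omega_0\in I$. Then either of the functions
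\[
R(z_0,\omega),\qquad\int_0^1R(1/\mu,\omega)\rd\mu,
\]
given for almost every $\omega>\omega_0$, determines $\eta$ a.e.\ on $I$.
\end{thm}

The pulses of~\cite{LS} all have one direction. Without time resolution, one direction is not enough for general media, so Theorem~\ref{thm:stab} cannot always hold with $N=1$.

\begin{prop}\label{prop:counter}
Let $\Omega\in\R$, $z_0\ge1$, $L>1$, a constant $\gamma>0$ and an integrable $\xi_1$ be given, and let $w=1$. There is a matched sample, with constant $\tau$ and smooth $v$ bounded above and away from zero, that has two different smooth coefficients $\eta,\tilde\eta$ with $R(z_0,\cdot)=\tilde R(z_0,\cdot)$ on $I$.
\end{prop}

\subsection{Extracting the echo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The set $Z$ has an accumulation point, so it determines the entire function $zR$. For $z=ir/\sigma_1$ with the stated sign of $r$,
\[
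\Re(z\sigma_2)=r\,\Omega\,(\tau_1-\tau_2)\,\kappa_1\kappa_2/|\sigma_1|^2\ge0 .
\]
The integrals in $R_0$ and $R_1$ tend to zero by the Riemann--Lebesgue lemma. So does the integral in $R_2$, by the same lemma if $\Re(z\sigma_2)=0$ and by dominated convergence otherwise. The last term of $R_2$ is $O(1/|r|)$. Hence
\begin{equation}\label{eq:limits}
R_0\to0,\qquad e^{2ir}R_1\to w,\qquad R_2\to0,
\end{equation}
and~\eqref{eq:formula} follows.

(b) For $g$ holomorphic near $T$, set $\Lambda(g)=-\int_Tg'\rd\nu+\beta g(y(L))$. Then $zR=\Lambda(e^{-z\,\cdot})$. Comparing Taylor coefficients at $z=0$, we see that $\Lambda=\tilde\Lambda$ on polynomials. Expanding $g(y)=(\zeta-y)^{-1}$ in powers of $y$ gives
\begin{equation}\label{eq:cauchy}
\int\frac{\rd(\nu-\tilde\nu)(y)}{(\zeta-y)^2}=\frac{\beta}{\zeta-y(L)}-\frac{\tilde\beta}{\zeta-\tilde y(\tilde L)}
\end{equation}
for large $|\zeta|$. The identity extends to the unbounded component of the complement of $T\cup\tilde T$.

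Call $\zeta_0$ \emph{exposed} if some open half-line with endpoint $\zeta_0$ misses $T\cup\tilde T$. Since this set is a finite union of segments, $\operatorname{dist}(\zeta,T\cup\tilde T)\ge c|\zeta-\zeta_0|$ for $\zeta$ on the half-line near $\zeta_0$. Multiply~\eqref{eq:cauchy} by $(\zeta-\zeta_0)^2$ and let $\zeta\to\zeta_0$. Dominated convergence gives
\begin{equation}\label{eq:atoms}
\nu(\{\zeta_0\})=\tilde\nu(\{\zeta_0\})\qquad\text{for every exposed }\zeta_0 .
\end{equation}

Seen from $2\sigma_1$, a segment blocks a set of directions of measure less than $\pi$. A segment on the line $\R\sigma_1$, such as $T_1$, blocks a null set. So $2\sigma_1$ is exposed as soon as one of $T_2,\tilde T_1,\tilde T_2$ lies on this line. In each of the last three cases of the theorem, both $2\sigma_1$ and $2\tilde\sigma_1$ are therefore exposed. They are the only possible atoms, with masses $w\eta$ and $w\tilde\eta$, so~\eqref{eq:atoms} gives $\eta=\tilde\eta$.

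In general, at least one of the two points is exposed. Suppose not. Then $\sigma_1$ and $\tilde\sigma_1$ are linearly independent over $\R$, and we use real coordinates in which $\sigma_1=(1,0)$ and $\tilde\sigma_1=(0,1)$. The segment $T_2$ starts at $(1,0)$ and does not lie on the first axis. So the half-line $\{(s,0):s>2\}$ can be met only by $\tilde T_2$, and must be met by it. Likewise $T_2$ meets $\{(0,s):s>2\}$. It follows that $T_1,T_2,\tilde T_1$ lie in the closed upper half-plane, and that $\tilde T_2$ crosses the vertical line through $(2,0)$ above the axis. The half-line $\{(2,-s):s>0\}$ then misses all four segments, a contradiction.

If $\eta$ and $\tilde\eta$ are positive, \eqref{eq:atoms} at the exposed point shows that the two atoms have the same position and the same mass.
\end{proof}

\subsection{Finitely many directions}

We use Lavrentiev's theorem, a case of Mergelyan's theorem~\cite[Theorem 20.5]{Rudin}: polynomials are dense in $C(T)$ if $T\subset\C$ is compact, with empty interior and connected complement. Our set $T$ has these properties.

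\begin{lem}\label{lem:dense}
Let $\nu$ be any finite complex measure on $T$, and let $\beta\in\C$. If the right side of~\eqref{eq:laplace} vanishes on $Z$, then $\nu=0$ and $\beta=0$. Consequently the pairs $(e^{-z_n\,\cdot},\,e^{-z_ny(L)}/z_n)$ span a dense subspace of $C(T)\times\C$.
\end{lem}

\begin{proof}
The entire function $z\int e^{-zy}\rd\nu+\beta e^{-zy(L)}$ vanishes identically. Its value at $0$ is $\beta$, so $\beta=0$. Its derivatives at $0$ then show that $\nu$ annihilates polynomials, so $\nu=0$. Density follows from the Hahn--Banach theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Fix a value of $p\in(0,\infty)^6$. For a finite sequence $(a_n)$ put
\[
\chi(y)=\sum a_ne^{-z_ny},\qquad\chi_L=\sum a_ne^{-z_ny(L)}/z_n .
\]
At a frequency with parameters $p$, formula~\eqref{eq:R} gives
\[
\sum a_nR_\eta(z_n,\omega)-\eta=\alpha\eta+\ell_0(\br_\eta)+\eta\,\ell_1(\br_\eta),\qquad\alpha=w\chi(2\sigma_1)-1 .
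\]
The linear functionals here are
\begin{gather*}
\ell_0(\br)=\frac1{\tau_1}\int_0^1\chi(\sigma_1x)\rho\rd x+\ell_2(\br),\qquad
\ell_1(\br)=\frac1{\tau_1}\int_0^1\chi(\sigma_1(2-x))\rho\rd x-\ell_2(\br),\\
\ell_2(\br)=v_1\kappa_2\int_1^L\chi(y(x))\rho\rd x+v_1b\chi_L .
\end{gather*}
We claim that $(a_n)$ can be chosen so that
\begin{equation}\label{eq:small}
\max\Big(|\alpha|,\ \sup_\CU|\ell_0|,\ \sup_\CU|\ell_1|\Big)<\frac\epsilon4\min(1,\gamma).
\end{equation}
First replace $\chi$ by $w^{-1}(1-|y-2\sigma_1|/h)_+$ and $\chi_L$ by $0$. Then $\alpha=0$. The three integration kernels are bounded uniformly in $h$, and are supported on sets of $x$ of measure $O(h)$. By Proposition~\ref{prop:UI}, \eqref{eq:small} holds for small $h$. Since $\CU$ is bounded in $L^1$, it still holds for any sufficiently close approximation of this pair in $C(T)\times\C$. Lemma~\ref{lem:dense} supplies such an approximation, which proves the claim.

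For fixed $(a_n)$ the kernels depend continuously on $p$, uniformly in $x$. So~\eqref{eq:small} persists in a neighborhood of $p$. Take a countable locally finite refinement of these neighborhoods. To each $\omega$ assign the sequence belonging to the first member that contains $p(\omega)$. This defines measurable $N$ and $a_n$ with the stated bounds.

The first inequality in~\eqref{eq:near-id} follows directly from~\eqref{eq:small}. For the second, the quantity to be estimated is the real part of
\[
\alpha(\eta-\tilde\eta)+(\eta-\tilde\eta)\ell_1(\br_\eta)+\ell_0(\br_\eta-\br_{\tilde\eta})+\tilde\eta\,\ell_1(\br_\eta-\br_{\tilde\eta}).
\]
Each of the four terms is at most $\frac\epsilon4\min(1,\gamma)\|\eta-\tilde\eta\|_*$ in modulus. Truncation does not increase distances and $P\eta=\eta$, so $\|\eta^{k+1}-\eta\|_*\le\epsilon\|\eta^k-\eta\|_*$. Finally, \eqref{eq:near-id} gives $(1-\epsilon)\|\eta-\tilde\eta\|_*\le\|\CF(\eta)-\CF(\tilde\eta)\|_*$, which implies the last assertion.
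\end{proof}

\subsection{Using the scattered phonons}

Theorems~\ref{thm:angle} and~\ref{thm:one} are proved by first recovering $\rho$. The next lemma is a version of the theorem on bounded moments~\cite{Mik}.

\begin{lem}\label{lem:support}
Let $h\in L^1(0,\infty)$ and $\Re\sigma>0$. If $\int_0^\infty e^{-s\sigma x}h(x)\rd x=O(e^{-s\Re\sigma})$ as $s\to+\infty$, then $h=0$ a.e.\ on $(0,1)$.
\end{lem}

\begin{proof}
The function $k\mapsto\int_0^1e^{k(1-x)}h(x)\rd x$ is entire and of exponential type. It is bounded for $\Re k\le0$ and on the ray $\sigma\R_+$. The two remaining sectors have opening less than $\pi$, so it is bounded there by the Phragm\'en--Lindel\"of principle. It is therefore constant, and it tends to zero as $k\to-\infty$. So it vanishes, and hence $h=0$ on $(0,1)$.
\end{proof}

Consider two coefficients for the same materials. Write $\Delta\rho=\rho-\tilde\rho$, and similarly for other quantities. Put $D=\theta_1J-\tilde\theta_1\tilde J$. The interface conditions read
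\[
U^-(1^-)=U^+(1^-)-\theta_1J,\qquad U^+(1^+)=U^-(1^+)+\theta_1J/\gamma .
\]
Suppose that $\Delta\rho=0$ on $(0,1)$. Then, in the film,
\begin{equation}\label{eq:film}
\Delta U^+=0,\qquad\Delta U^-(x)=-De^{-z\sigma_1(1-x)} .
\end{equation}
Averaging with the weight $m_1$ gives
\begin{equation}\label{eq:moment}
\iint m_1De^{-z\sigma_1s}=0\qquad\text{for a.e. }s\in(0,1).
\end{equation}
In the substrate, $\Delta U^+(1^+)=\Delta U^-(1^+)+D/\gamma$. Let $K^{\rm ins}$ be the operator $K$ of the insulating interface $\eta=1$, which decouples the layers. Let $V^+=\gamma^{-1}De^{-z\sigma_2(x-1)}$ in the substrate, and let all other components of $V$ vanish. Then
\begin{equation}\label{eq:sub}
\Delta\br=K^{\rm ins}\Delta\br+\Pi V .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
Choose $\omega$ such that $\Delta R(z,\omega)=0$ for a.e.\ $z\ge1$. Since $R_1$ and $R_2$ are $O(e^{-z\kappa_1})$, so is the continuous function $\Delta R_0$. Lemma~\ref{lem:support} gives $\Delta\rho=0$ on $(0,1)$. By~\eqref{eq:film} at $x=0$, we get $D=0$ a.e. Then~\eqref{eq:sub} and Proposition~\ref{prop:forward}(b) give $\Delta\br=0$. Hence $J=\tilde J$ and $(\eta-\tilde\eta)J=0$ a.e. For each $\omega$, the function $J$ is entire in $z$. It is not identically zero, by~\eqref{eq:J} and~\eqref{eq:limits}, whose proof used only $\rho\in L^1$. So $J\ne0$ a.e.
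\end{proof}

In the setting of Theorem~\ref{thm:one}, formula~\eqref{eq:traces} becomes
\begin{equation}\label{eq:Jmatched}
J=\kappa zF(z\sigma)-be^{-z\sigma(L-1)},
\end{equation}
where
\[
F(k)=e^{-k}+\int_0^1e^{-kx}\rho(1-x)\rd x-\int_0^{L-1}e^{-kx}\rho(1+x)\rd x .
\]
The function $F$ is entire, independent of $\omega$, and bounded for $\Re k\ge0$. Moreover $|F(k)|\to1$ as $k\to\pm i\infty$.

We also record an observation on \emph{flat bands}. Suppose that $v,\tau,w$ are constant on an interval $B\subset I$ in a matched sample. Since $S$ is affine in $\eta(\omega)$, both $K$ and $Q\phi_w$ depend on $\eta|_B$ only through $\int_B\xi_1\eta\rd\omega$. A change of $\eta$ on $B$ that preserves this integral leaves $\br$ unchanged. By~\eqref{eq:R} and~\eqref{eq:J}, it changes the response by
\begin{equation}\label{eq:flat}
\Delta R=\mu v\,e^{-z\sigma}J\,\Delta\eta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:one}(a)]
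If $v\tau$ is not strictly decreasing, there is a flat band that avoids $\omega_0$. Then~\eqref{eq:flat} disproves uniqueness. Assume from now on that $v\tau$ is strictly decreasing.

\emph{Step 1: a linear equation.} At $\omega_0$, Lemma~\ref{lem:dense} gives $\nu=\tilde\nu$ and $\beta=\tilde\beta$. The atom gives $\eta(\omega_0)=\tilde\eta(\omega_0)$. In the variable $x=y/\sigma$, the density of $\tau\nu$ is $\rho(x)$ for $x<1$, and
\[
\eta(\omega_0)\rho(2-x)\One_{x<2}+(1-\eta(\omega_0))\rho(x)\One_{x<L}\qquad\text{for }x>1 .
\]
As $\eta(\omega_0)<1$, we obtain $\br=\tilde\br$ and so $J=\tilde J$. Put $h=m_1\Delta\theta_1$, which is real and integrable on $I$. Substitute $k=z\sigma$ in~\eqref{eq:moment} and use~\eqref{eq:Jmatched}. For a.e.\ $s\in(0,1)$ this gives
\begin{equation}\label{eq:rays}
\int_Ih(\omega)\int_{\sigma(\omega)[1,\infty)}e^{-ks}\Big(\kappa(\omega)kF(k)-\sigma(\omega)be^{-k(L-1)}\Big)\frac{\rd k}{k^2}\rd\omega=0 .
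\end{equation}

\emph{Step 2: moving all rays onto one curve.} By assumption $\Re\sigma$ is strictly increasing and $|\Im\sigma|$ is nondecreasing. Both $\kappa$ and $1/v$ are bounded. Let $\CC$ be the curve $\omega\mapsto\sigma(\omega)$, followed by the horizontal half-line going right from its endpoint. It is a locally rectifiable graph in a horizontal strip. By Cauchy's theorem, the ray in~\eqref{eq:rays} may be replaced by the part $\CC_\omega$ of $\CC$ that starts at $\sigma(\omega)$.

With $q=\Re k+|\Im k|$ we have $|{\rm d}k|\le{\rm d}q$ and $|k|^2\ge q^2/2$ along $\CC$. Hence $|\sigma(\omega)|\int_{\CC_\omega}|k|^{-2}|{\rm d}k|\le2$. Also $(1+|k|)e^{-s\Re k}$ is bounded on $\CC$. So the double integral converges absolutely for every $s>0$, and Fubini's theorem gives
\begin{equation}\label{eq:curve}
\int_\CC e^{-ks}H(k)\frac{\rd k}{k^2}=0,\qquad H(k)=kF(k)X-be^{-k(L-1)}(X+i\Omega Y).
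\end{equation}
Here, at $k=\sigma(\omega)$,
\[
X(\omega)=\int_0^\omega h\kappa\rd\omega',\qquad Y(\omega)=\int_0^\omega\frac hv\rd\omega' .
\]
On the half-line, $X$ and $Y$ take their limiting values at $\omega_*$.

By analyticity, \eqref{eq:curve} holds for all $s>0$. Thus the finite measure ${\rm d}\lambda=e^{-k}H(k)k^{-2}\rd k$ has zero Laplace transform on $[0,\infty)$. Multiplying this transform by $e^{\zeta s}$ and integrating in $s$, we get $\int(k-\zeta)^{-1}\rd\lambda(k)=0$ for $\Re\zeta<0$. The same then holds on the complement of the closure of $\CC$, which is connected and has full area. The distributional $\bar\partial$-derivative of this Cauchy transform is $-\pi\lambda$. Hence $\lambda=0$, and $H=0$ on $\CC$ by continuity.

\emph{Step 3: $X=0$.} The function $kF(k)$ is unbounded on the imaginary axis. Therefore
\begin{equation}\label{eq:noarc}
\text{for no constant $c$ does }kF(k)-ce^{-k(L-1)}\text{ vanish on an arc.}
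\end{equation}
Applied on the half-line, this gives $X(\omega_*)=0$. Suppose $X\not\equiv0$, and let $(\omega_1,\omega_2)$ be a component of $\{X\ne0\}$. Then $X$ vanishes at both ends. If $\Omega b=0$, the equation $H=0$ contradicts~\eqref{eq:noarc}.

If $\Omega b\ne0$, then $Y$ also vanishes at both ends, by $H=0$ and $Y(0)=0$. The product $\tau X$ tends to zero there as well. When $\omega_1=0$, this follows from $\tau(\omega)|X(\omega)|\le\int_0^\omega|h|/v\rd\omega'$. Since $Y'=\tau X'$, integration by parts gives
\[
0=\int_{\omega_1}^{\omega_2}\tau X'\rd\omega=-\int_{\omega_1}^{\omega_2}X\rd\tau .
\]
The real function $X$ has one sign on this interval, and $\tau$ is monotone. So $\tau$ is constant there, and $Y=\tau X$. Again $H=0$ contradicts~\eqref{eq:noarc}. Hence $X\equiv0$, so $h=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(b)]
Suppose the data agree for $\eta$ and $\tilde\eta$. Here $\sigma=\varsigma\kappa$ with a constant $\varsigma=1+i\Omega\tau$. Put $q=\kappa z$. By~\eqref{eq:R},
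\[
\tau\Delta R=\int_0^1e^{-\varsigma qx}\Delta\rho(x)\rd x+O(e^{-q}),
\]
uniformly for $q\ge1$. As $\omega$ ranges over $(\omega_0,\omega_*)$, $\kappa$ covers a half-line, and the frequencies where the data agree give a dense subset of it. For the first kind of data, continuity and Lemma~\ref{lem:support} give $\Delta\rho=0$ on $(0,1)$. For the second kind, integration in $\mu$ gives
\[
\int_0^\infty e^{-\varsigma\kappa s}h(s)\rd s=O(e^{-\kappa}),\qquad h(s)=\frac1{s^2}\int_0^{\min(s,1)}x\,\Delta\rho(x)\rd x .
\]
Since $h\in L^1(0,\infty)$, the lemma gives $h=0$ on $(0,1)$. Again $\Delta\rho=0$ there.

By~\eqref{eq:Jmatched}, $J=\CJ(q)$, where $\CJ(q)=qF(\varsigma q)-be^{-\varsigma q(L-1)}$ is entire and not identically zero. Whenever the left side converges absolutely, a change of variables gives
\[
\iint\mu v\xi_1\theta_1\,g(\kappa z)=\int_0^\infty g(q)\Theta(q)\frac{\rd q}{q^3},\qquad\Theta(q)=\int_{\{\kappa\le q\}}v\xi_1\kappa^2\theta_1\rd\omega .
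\]
Note that $\iint\mu v\xi_1|J|<\infty$ by~\eqref{eq:H}, and that $m_1=\mu v\xi_1q/c_1$. So~\eqref{eq:moment} says that the Laplace transform of $(\Theta\CJ-\tilde\Theta\tilde\CJ)q^{-2}$ vanishes on a segment in the right half-plane. Therefore
\begin{equation}\label{eq:Theta}
\Theta\CJ=\tilde\Theta\tilde\CJ\qquad\text{a.e.}
\end{equation}
Each component of $\Pi V$ is the integral of a function of $q$ against $\mu v\xi_1D$. Hence $\Pi V=0$, and $\Delta\br=K^{\rm ins}\Delta\br$ by~\eqref{eq:sub}. If $\Omega\ne0$, Proposition~\ref{prop:forward}(b) gives $\Delta\br=0$. Then $\CJ=\tilde\CJ$, and $\Theta=\tilde\Theta$.

Let $\Omega=0$, so that all quantities are real. On functions supported in the substrate and the wall, $K^{\rm ins}$ preserves constants and integrals, and its kernel is strictly positive. It therefore strictly decreases the $L^1$ norm of any nonzero function of mean zero. So $\Delta\br$ equals a constant $c$ there, and $\tilde\CJ=\CJ+c$.

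If $\Theta\equiv0$, then~\eqref{eq:Theta} gives $\tilde\Theta\equiv0$. Otherwise $\Theta$, which is nondecreasing, is positive exactly on a half-line. On this half-line $\CJ(\CJ+c)>0$ a.e., by~\eqref{eq:Theta}. Thus the continuous function $\CJ$ takes no value strictly between $0$ and $-c$ there. On the other hand, integrating~\eqref{eq:harm} over the substrate with the weight $v\xi_2$ shows that the net flux through the interface vanishes:
\[
0=\iint\mu v\xi_1\theta_1J=\int_0^\infty\CJ\,\Theta\,\frac{\rd q}{q^3}.
\]
So $\CJ$ takes both signs on the half-line. This forces $c=0$, and again $\Theta=\tilde\Theta$.

Since $\kappa$ is continuous and strictly increasing, $\Theta=\tilde\Theta$ implies $\theta_1=\tilde\theta_1$ a.e.
\end{proof}

\subsection{Failure for one direction}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
By complex conjugation we may take $\Omega\ge0$. We may also normalize $\int_I\xi_1\rd\omega=1$, so that $m_1=m_2=\xi_1/2$. Fix a constant $\eta$ with $\theta_1,\theta_2\in(0,1)$. Let
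\[
v(\omega)=v_a+(v_b-v_a)\chi(\omega/d),
\]
where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $(0,1]$ and $\chi=0$ on $[2,\infty)$. Then $B=(0,d)$ is a flat band. By~\eqref{eq:flat}, it suffices to choose $v_a,v_b,\tau,d$ so that $J=0$ for $z=z_0$ and $\omega\in B$. Any small smooth perturbation of $\eta$ supported in $B$, with zero mean against $\xi_1$, then gives $\tilde\eta$.

Let $\tau\to\infty$ and $d\to0$, with $(v_a,v_b)$ in a compact subset of $(0,\infty)^2$. Write $\|\rho\|=\int_0^L|\rho|\rd x$. A free flight covers a distance at most $2L$ and splits at most once. So the equation $\br=K\br+Q\phi_w$ gives
\[
\|\rho\|\le4(\|\rho\|+\tau)\iint m_1\big(1-e^{-2Lz\kappa}\big)+L|b| .
\]
The double integral tends to zero. Furthermore $b=\iint m_3U^+(L)$, where $m_3\le C\mu\xi_1$ and
\[
U^+(L)=\theta_2\frac zve^{-z\sigma L}+(1-\theta_2)be^{-2z\sigma(L-1)}+O(z\|\rho\|/\tau).
\]
Hence $\theta_2|b|\le C+C\|\rho\|/\tau$. The two inequalities give $b=O(1)$ and $\|\rho\|=o(\tau)$. Passing to the limit in the equation for $b$, we find $b=b_0+o(1)$, where
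\[
b_0=\frac{2\theta_2v_a^{-1}\int_0^1e^{-i\Omega L/(\mu v_a)}\rd\mu}{1-2(1-\theta_2)\int_0^1\mu\,e^{-2i\Omega(L-1)/(\mu v_a)}\rd\mu}.
\]
Put $r=z_0/v_b$. For $z=z_0$ and $\omega\in B$, formula~\eqref{eq:traces} now yields
\begin{equation}\label{eq:Jlimit}
e^{z_0\sigma(L-1)}J=re^{i\Omega(L-2)r}-b_0+o(1),
\end{equation}
uniformly on the compact set. For fixed $\tau$ and $d$, the left side is continuous in $(v_a,v_b)$. Indeed, each term of~\eqref{eq:series} is continuous in $L^1$ by dominated convergence, and the series converges locally uniformly by~\eqref{eq:escape}.

If $\Omega=0$, then $J$ is real and the limit in~\eqref{eq:Jlimit} is $r-2/v_a$. It changes sign as $r$ varies, so $J$ has a zero when $\tau$ is large and $d$ is small.

If $\Omega>0$, put $\varphi=\Omega L/v_a$ and $r_*=2\theta_2/(\Omega L)$. Integration by parts in the variable $1/\mu$ gives $b_0=r_*e^{-i(\varphi+\pi/2)}+o(1)$ as $\varphi\to\infty$. For $\zeta$ in the disc $|\zeta-r_*|\le r_*/2$ and a large integer $n$, define $(v_a,v_b)$ by
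\[
r=|\zeta|,\qquad\varphi=2\pi n+\arg\zeta-\Omega(L-2)|\zeta|-\pi/2 .
\]
After multiplication by $e^{i(\varphi+\pi/2)}$, the left side of~\eqref{eq:Jlimit} becomes $\zeta-r_*+E(\zeta)$ with $E$ continuous. Choose first $n$ large, and then $\tau$ large and $d$ small, so that $|E|\le r_*/2$ on the disc. By Brouwer's theorem the map $\zeta\mapsto r_*-E(\zeta)$ has a fixed point. At that point $J=0$.
\end{proof}

\section{Conclusion}

The heat-reflection coefficient can be recovered without resolving the arrival time of an echo. One modulation frequency is enough, for measurable coefficients, dissimilar materials and a substrate of any thickness. Time resolution is replaced by finitely many directions of incidence for each phonon frequency, and in general more than one is needed.

Some questions remain. The number of directions and the constant in Theorem~\ref{thm:stab} are not explicit, and they should be expected to deteriorate for optically thick films. Theorem~\ref{thm:one} is proved only for matched samples, under the stated monotonicity conditions. We do not know whether it extends to two arbitrary materials.

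\end{document}
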